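\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\renewcommand{\hat}[1]{\widehat{#1}}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{Littlewood's problem for multidimensional sets with arbitrary gaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to a factor $C^r$, the least $L^1$-norm of the exponential sum of a strongly $r$-dimensional set of integers, for all values of the sizes and gaps which define such a set. This removes the size hypothesis from a theorem of Hanson and gives the correct dependence on the gaps. In particular, the full product of $r$ logarithms persists when the gaps are polynomially small. We also obtain the full product for sets with a multidimensional Freiman model of polylogarithmic order, a setting considered by Petridis.
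\end{abstract}
\maketitle

\section{Introduction}

To a finite set $A$ of integers we attach the exponential sum\footnote{Here $e(z)=e^{2\pi iz}$. Norms are taken over $\TT=\mathbb R/\ZZ$, or over $\TT^r$ for sets in $\ZZ^r$.}
\[F_A(t)=\sum_{a\in A}e(at).\]
Littlewood asked how small $\|F_A\|_1$ can be. Konyagin \cite{Konyagin} and McGehee, Pigno and Smith \cite{MPS} showed that it is at least a constant multiple of $\log|A|$, the latter by means of the following inequality.

\begin{Theorem}[McGehee--Pigno--Smith]\label{MPS}
There is an absolute constant $C_{MPS}>0$ such that
\[\int_0^1\Big|\sum_{j=1}^nu_je(a_jt)\Big|dt\geq C_{MPS}\sum_{j=1}^n\frac{|u_j|}{j}\]
for all integers $a_1<\ldots<a_n$ and all complex $u_1,\ldots,u_n$.
\end{Theorem}

Sets with $\|F_A\|_1=O(\log|A|)$ are now well understood. After partial results of Bloom and Green \cite{BG}, Alsalem \cite{Alsalem1,Alsalem2} proved that they are close to signed sums of boundedly many progressions, and that progressions minimize the norm. This article is about larger norms. An $r$-dimensional structure in $A$ ought to force a product of $r$ logarithms, and we ask exactly when it does.

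We use the notion of dimension introduced by Hanson \cite{Hanson}. Any finite set of at least $n$ integers is called $n$-strongly $1$-dimensional. For $r\geq2$, a finite set $A\subseteq\ZZ$ is \emph{$(\delta_1,\ldots,\delta_{r-1};n_1,\ldots,n_r)$-strongly $r$-dimensional} if it can be written as
\begin{equation}\label{blocks}
A=\bigcup_{k\in I}(A_k+kd_2),\qquad A_k\subseteq\{-d_1,\ldots,d_1\},
\end{equation}
where $d_1\geq0$ and $d_2>(2+\delta_1)d_1$ are integers, $I$ is a set of at least $n_1$ integers, and every block $A_k$ is $(\delta_2,\ldots,\delta_{r-1};n_2,\ldots,n_r)$-strongly $(r-1)$-dimensional. Thus $n_i$ counts the blocks at the $i$th level, and $\delta_i$ measures the gaps between them. For such sets, Theorem 1.4 of \cite{Hanson} (see also the survey \cite{JS}) gives
\begin{equation}\label{hansonBound}
\|F_A\|_1\geq\Big(\frac{C_{MPS}}{2^9\pi}\Big)^r\frac{\log(n_1)\cdots\log(n_r)}{\prod_{i=1}^{r-1}(2+\log(1+2/\delta_i))},
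\end{equation}
provided that $n_i\geq\pi^32^{21}C_{MPS}^3\prod_{j\geq i}(\log n_j)^3$ for every $i$. The proviso excludes sets made of a few very large blocks. Moreover, (\ref{hansonBound}) loses a whole logarithm as soon as $\delta_i$ is a small negative power of $n_{i+1}$.

Our main theorem gives the true order of magnitude for all values of the parameters. Put $\eta_0=1$ and $\eta_i=\min(1,\delta_i)$, and define
\begin{equation}\label{Lambda}
\Lambda=\max_{0=i_0<i_1<\ldots<i_m=r}\ \prod_{j=1}^m\log\big(2+\eta_{i_{j-1}}\,n_{i_{j-1}+1}\cdots n_{i_j}\big).
\end{equation}
The maximum is over all ways of cutting $1,\ldots,r$ into any number $m$ of runs.

\begin{Theorem}\label{main}
Let $r\geq1$, let $\delta_1,\ldots,\delta_{r-1}>0$, and let $n_1,\ldots,n_r\geq2$ be integers. If $A\subseteq\ZZ$ is $(\delta_1,\ldots,\delta_{r-1};n_1,\ldots,n_r)$-strongly $r$-dimensional and $|u_a|\geq1$ for all $a\in A$, then
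\[\int_0^1\Big|\sum_{a\in A}u_ae(at)\Big|dt\geq10^{-6r}\Lambda.\]
Conversely, there is such a set $A$ with $\|F_A\|_1\leq33^r\Lambda$.
\end{Theorem}

Taking $m=r$ in (\ref{Lambda}), we get
\begin{equation}\label{product}
\|F_A\|_1\geq10^{-6r}\log(n_1)\prod_{i=2}^r\log(2+\eta_{i-1}n_i),
\end{equation}
with no relation assumed between the $n_i$. Since $\log n\leq(1+\log_2(1/\eta))\log(2+\eta n)$, this contains (\ref{hansonBound}) up to the value of the absolute constant. It also shows that the loss in (\ref{hansonBound}) does not occur until the gaps are extremely small. If $\delta_{i-1}\geq n_i^{-1+\varepsilon}$ for $2\leq i\leq r$, where $0<\varepsilon\leq1$, then
\[\|F_A\|_1\geq(10^{-6}\varepsilon)^r\log(n_1)\cdots\log(n_r).\]
The other terms in (\ref{Lambda}) describe what happens for still smaller gaps, when neighbouring levels merge into one. For instance, when $r=2$ and $\delta_1\leq1$, the least norm has order
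\[\log(n_1)\log(2+\delta_1n_2)+\log(n_2),\]
so the exponent $-1$ above cannot be lowered.

The proof in \cite{Hanson} separates the blocks with a kernel of de la Vall\'ee Poussin type, whose norm is the source of the factors $\log(1/\delta_i)$. (Such kernels are also combined with Theorem \ref{MPS} by Konyagin and Shkredov \cite{KS}.) We never separate a block from its neighbours. Instead we prove a local form of Theorem \ref{MPS}, Lemma \ref{localHardy}, which needs information about the Fourier coefficients in a finite window only.

A second notion of dimension was studied by Petridis \cite{Petridis}. As in \cite{Hanson}, a finite set $B\subseteq\ZZ^r$ is $(n_1,\ldots,n_r)$-strongly $r$-dimensional if its first coordinate takes at least $n_1$ values and, when $r\geq2$, the fibre above each value is $(n_2,\ldots,n_r)$-strongly $(r-1)$-dimensional. Theorem 1.3 of \cite{Hanson} states that then
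\begin{equation}\label{lattice}
\|F_B\|_1\geq C_{MPS}^r\Pi,\qquad\text{where }\Pi=\log(n_1)\cdots\log(n_r).
\end{equation}
A bijection $\phi:A\to B$ is a \emph{Freiman $k$-isomorphism} if two sums of $k$ elements of $A$ are equal exactly when the sums of their images are equal. We write $jA$ for the $j$-fold sumset, with $0A=\{0\}$.

\begin{Theorem}\label{freiman}
There are absolute constants $c,C>0$ with the following property. Let $k\geq2$, let the finite non-empty sets $A\subseteq\ZZ$ and $B\subseteq\ZZ^r$ be Freiman $k$-isomorphic, and put $\rho=\min_{1\leq j\leq k}|jA|/|(j-1)A|$. Then
\[\frac1\rho\leq\frac{\|F_A\|_1}{\|F_B\|_1}\leq\rho\qquad\text{and}\qquad\log\rho\leq C\|F_A\|_1^3\,\frac{\log k}{k}.\]
In particular, if $B$ is $(n_1,\ldots,n_r)$-strongly $r$-dimensional, then
\[\|F_A\|_1\geq\min\Big\{\tfrac12C_{MPS}^r\Pi,\ c\,(k/\log k)^{1/3}\Big\}.\]
\end{Theorem}

So the best possible order $\Pi$ is reached once $k/\log k$ exceeds a constant multiple of $\Pi^3$. For $r=3$, Petridis obtained a constant times $\prod_i(\log n_i/\log\log n_i)^{1/2}$, under the weaker hypothesis $k=62\Pi$, and he left the case $r=2$ open. Burgin and Mao \cite{BM} showed that $\|F_A\|_1-\|F_B\|_1=O(|A|/k)$, which for norms of polylogarithmic size requires $k\geq|A|^{1-o(1)}$.

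Two questions are not settled here. We do not find the best constants in Theorem \ref{main}. Also, for a fixed order such as $k=2$, Theorem \ref{freiman} gives the bound of order $\Pi$ when $|A+A|/|A|$ is bounded, but we do not know whether it holds in general.

\section{Lemmata}

All polynomials below are trigonometric. For $t\in\TT$ we write $|t|$ for the distance from $t$ to the nearest integer. The Fej\'er kernel $\Phi_N(t)=\sum_{|m|<N}(1-|m|/N)e(mt)$ has $\|\Phi_N\|_1=1$ and
\begin{equation}\label{fejer}
0\leq\Phi_N(t)\leq\min\Big(N,\frac1{4N|t|^2}\Big)\leq\frac{9N}{4(1+N|t|)^2}.
\end{equation}

The first lemma is the key one. It assumes nothing about the frequencies outside $[1,x_J]$. In exchange, the densities $s_j/x_j$ must grow geometrically, and not only the counts $s_j$.

\begin{Lemma}\label{localHardy}
Let $1\leq x_1\leq\ldots\leq x_J$ be integers, and let $s_1,\ldots,s_J>0$ satisfy $s_{j+1}/x_{j+1}\geq8s_j/x_j$. Suppose that, for each $j$, the polynomial $f$ has at most $s_j$ non-zero Fourier coefficients in $[1,x_j]$. Then
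\[\sum_{j=1}^J\frac1{s_j}\sum_{m=1}^{x_j}\frac m{x_j}|\hat f(m)|\leq200\|f\|_1.\]
\end{Lemma}

\begin{proof}
As in \cite{MPS}, we build a test function from pieces damped by exponentials with one-sided spectrum. Here each piece is also smoothed, to confine its spectrum to $[1,x_j]$, and the damping is widened so that it survives the smoothing.

Let $S_j=\{1\leq m\leq x_j:\hat f(m)\neq0\}$, and set
\[f_j(t)=\frac1{s_j}\sum_{m\in S_j}\frac{\hat f(m)}{|\hat f(m)|}e(mt),\qquad P_j(t)=\frac{x_j}{4(1+x_j|t|)^{3/2}},\qquad\varphi_j=P_j*|f_j|.\]
We have $|f_j|\leq1$, $\|f_j\|_2^2\leq1/s_j$ and $\|P_j\|_1\leq1$. Hence $0\leq\varphi_j\leq1$ and $\|\varphi_j\|_2^2\leq1/s_j$. For $i<j$ define
\[\psi_{ij}(t)=\max\{\varphi_j(t'):|t'-t|\leq2^{j-i}/x_i\},\qquad\psi_i=\sum_{j>i}\psi_{ij}.\]

We first estimate $\|\psi_i\|_2$. If $|t'-t''|\leq1/(2x_j)$, then $P_j(t')\leq(3/2)^{3/2}P_j(t'')\leq2P_j(t'')$, and so also $\varphi_j(t')\leq2\varphi_j(t'')$. Squaring and averaging over $t''$, and writing $R=2^{j-i}/x_i$, we find
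\[\psi_{ij}(t)^2\leq4x_j\int_{|t''-t|\leq R+1/(2x_j)}\varphi_j(t'')^2dt''.\]
Since $Rx_j\geq2$, integrating over $t$ gives
\[\|\psi_{ij}\|_2^2\leq\frac{4(2Rx_j+1)}{s_j}\leq10\cdot2^{j-i}\frac{x_j}{x_is_j}\leq\frac{10\cdot4^{i-j}}{s_i}.\]
By the triangle inequality, $\|\psi_i\|_2^2\leq10/s_i$.

Let $h_i\in L^2(\TT)$ have Fourier coefficients $2\hat{\psi_i}(m)$ for $m<0$, $\hat{\psi_i}(0)$ for $m=0$, and $0$ for $m>0$. Then $\Re h_i=\psi_i\geq0$ and $\|h_i\|_2^2\leq20/s_i$. Put $v_i=\exp(-h_i/10)$. Its conjugate is the boundary value of a bounded analytic function on the disc, so $v_i$ has no positive frequencies. As $|1-e^{-z}|\leq|z|$ for $\Re z\geq0$, we have $\|1-v_i\|_2\leq\frac12s_i^{-1/2}$. By Cauchy--Schwarz,
\begin{equation}\label{coeffError}
|\hat{f_iv_i}(m)-\hat{f_i}(m)|\leq\|f_i\|_2\|1-v_i\|_2\leq\frac1{2s_i}\qquad(m\in\ZZ).
\end{equation}

Now let $K_i(t)=e(x_it)\Phi_{x_i}(t)$ and $T_i=K_i*(f_iv_i)$. The function $f_iv_i$ has no frequencies above $x_i$, while $\hat{K_i}(m)$ vanishes for $m\leq0$ and equals $m/x_i$ for $1\leq m\leq x_i$. So (\ref{coeffError}) yields
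\begin{equation}\label{correlation}
\Re\int_0^1f\overline{T_i}\,dt=\sum_{m\in S_i}\frac m{x_i}\Re\Big(\hat f(m)\overline{\hat{f_iv_i}(m)}\Big)\geq\frac1{2s_i}\sum_{m=1}^{x_i}\frac m{x_i}|\hat f(m)|.
\end{equation}

It remains to bound $\sum_i|T_i|$. Fix $t$ and write $B_i=\sum_{j>i}\varphi_j(t)$ for $0\leq i\leq J$. For any $t'$ we have $\psi_{ij}(t')\geq\varphi_j(t)$ unless $2^{j-i}<x_i|t-t'|$, and this happens for at most $\log_2(1+x_i|t-t'|)$ indices $j>i$. Since $\varphi_j\leq1$, it follows that $\psi_i(t')\geq B_i-\log_2(1+x_i|t-t'|)$, whence
\[|v_i(t')|\leq e^{-B_i/10}(1+x_i|t-t'|)^{1/2}.\]
By (\ref{fejer}), $|K_i(t-t')v_i(t')|\leq9e^{-B_i/10}P_i(t-t')$, and therefore $|T_i(t)|\leq9\varphi_i(t)e^{-B_i/10}$. Finally $B_{i-1}-B_i=\varphi_i(t)\leq1$, so
\[\sum_{i=1}^J|T_i(t)|\leq9e^{1/10}\sum_{i=1}^J\int_{B_i}^{B_{i-1}}e^{-w/10}dw\leq90e^{1/10}<100.\]
Summing (\ref{correlation}) over $i$ proves the lemma.
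\end{proof}

We apply this with $x_j$ the first point at which a given set reaches a prescribed density.

\begin{Lemma}\label{records}
Let $1\leq k_1<\ldots<k_n$ and $J\geq1$ be integers with $8^J\leq nk_1/k_n$. Let $G(x,y)=\sum_mg_m(x)e(my)$ be a polynomial in two variables. Suppose $g_m=0$ whenever $1\leq m\leq k_n$ and $|m-k_p|\geq3$ for all $p$. Then
\[\|G\|_1\geq\frac J{8000}\min_{2\leq p\leq n}\|g_{k_p}\|_1.\]
\end{Lemma}

\begin{proof}
For $1\leq j\leq J$, let $\sigma_j=8^j/k_1$ and let $p_j$ be the least $p$ with $p\geq\sigma_jk_p$. It exists because $p=n$ qualifies, and $p_j\geq\sigma_jk_1\geq8$. The integers $x_j=k_{p_j}$ are non-decreasing. By minimality, $k_p>p/\sigma_j$ for $p<p_j$. Taking $p=p_j-1$ shows that
\[\sigma_jx_j\leq p_j\leq2\sigma_jx_j.\]

If $1\leq m\leq x_j$ and $g_m\neq0$, then $m$ is within distance $2$ of one of $k_1,\ldots,k_{p_j}$. There are at most $5p_j\leq s_j$ such $m$, where $s_j=10\sigma_jx_j$. So Lemma \ref{localHardy} applies to $G(x,\cdot)$ for every $x$. Integrating over $x$, we get
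\[200\|G\|_1\geq\sum_{j=1}^J\frac1{s_j}\sum_{p=2}^{p_j-1}\frac{k_p}{x_j}\|g_{k_p}\|_1.\]
To finish, note that
\[\frac1{s_j}\sum_{p=2}^{p_j-1}\frac{k_p}{x_j}\geq\frac1{10(\sigma_jx_j)^2}\sum_{p=2}^{p_j-1}p\geq\frac{p_j^2}{40(\sigma_jx_j)^2}\geq\frac1{40}.\qedhere\]
\end{proof}

The next lemma supplies the second variable.

\begin{Lemma}\label{lift}
Let $F$ and $V$ be polynomials, let $d$ be a positive integer, and put
\[g_m(x)=\sum_l\hat V(l)\hat F(md+l)e(lx),\qquad G(x,y)=\sum_mg_m(x)e(my).\]
Then $\|G\|_1\leq\|V\|_1\|F\|_1$.
\end{Lemma}

\begin{proof}
We have $F(t)V(x-t)=\sum_ue(ut)\sum_l\hat V(l)\hat F(u+l)e(lx)$. Averaging over the translates of $t$ by multiples of $1/d$ retains the terms with $d\mid u$. Thus
\[G(x,dt)=\frac1d\sum_{j=1}^dF(t+j/d)V(x-t-j/d).\]
Now take absolute values and integrate over $x$ and $t$.
\end{proof}

For the examples we need a standard estimate for $D_M(t)=\sum_{m=0}^{M-1}e(mt)$.

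\begin{Lemma}\label{dirichlet}
If $1\leq M\leq q$ are integers and $H$ is a polynomial, then
\[\int_0^1|D_M(t)H(qt)|dt\leq(3+\log M)\|H\|_1.\]
\end{Lemma}

\begin{proof}
We have $|D_M(t)|\leq w(t)=\min(M,1/(2|t|))$. The function $w$ has integral $1+\log M$ and total variation at most $2M$. So $q^{-1}\sum_{j=1}^qw(t+j/q)\leq3+\log M$ for all $t$. This suffices, since $H(qt)$ has period $1/q$.
\end{proof}

\section{Multidimensional subsets of $\ZZ$}

The induction is carried out for a local version of the norm. Let $A\subseteq\ZZ$ be finite and non-empty, and let $0<\gamma\leq1$. The \emph{$\gamma$-window} of $A$ is the interval
\[[\min A-\gamma\diam A,\ \max A].\]
Call a polynomial $F$ \emph{$\gamma$-admissible} for $A$ if $|\hat F|\geq1$ on $A$ and $\hat F=0$ at all other integers in the $\gamma$-window. Let $W_\gamma(A)$ be the infimum of $\|F\|_1$ over such $F$. It is invariant under translation of $A$ and non-decreasing in $\gamma$, and it equals $1$ when $A$ is a single point.

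\begin{Proposition}\label{mainProp}
Let $0<\gamma,\delta\leq1$. Suppose $A$ has the form (\ref{blocks}), with $d_2>(2+\delta)d_1$, with $|I|=n\geq2$ and with all $A_k$ non-empty. Put $\gamma'=\min(1,\gamma n)$ and $c_0=5\cdot10^{-6}$. Then
\begin{align}
W_\gamma(A)&\geq\min_{k\in I}W_{\gamma'/3}(A_k),\label{merge}\\
W_\gamma(A)&\geq c_0\log(2+\gamma n)\min_{k\in I}W_{\delta/2}(A_k).\label{gain}
\end{align}
\end{Proposition}

\begin{proof}
Write $d=d_2$, $I=\{k_1<\ldots<k_n\}$ and $\ell=k_n-k_1\geq n-1$. Since $2d_1<d$,
\begin{equation}\label{diameters}
\diam A_k<d,\qquad\diam A>(\ell-1)d.
\end{equation}
Let $F$ be $\gamma$-admissible for $A$.

By (\ref{diameters}), $\diam A\geq\max(1,n-2)\diam A_{k_1}\geq(n/3)\diam A_{k_1}$. Hence $F$ is $(\gamma'/3)$-admissible for the first block $A_{k_1}+k_1d$, which proves (\ref{merge}).

Let $\mu$ be the minimum in (\ref{gain}). For $p\geq2$, the distance from $A_{k_p}+k_pd$ to the preceding block is at least
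\[d-2d_1>\delta d_1\geq(\delta/2)\diam A_{k_p}.\]
So $F$ is $(\delta/2)$-admissible for $A_{k_p}+k_pd$. In particular $\|F\|_1\geq\mu$, and this proves (\ref{gain}) when $\gamma n<100$.

Assume now that $\gamma n\geq100$, so that $\gamma\ell\geq99$. After translating $A$ and $\hat F$ by a multiple of $d$, we may suppose that $k_1=\lceil\gamma\ell/4\rceil$. Then
\[\frac{k_1}{k_n}=\frac{k_1}{k_1+\ell}\geq\frac\gamma5.\]
Also, by (\ref{diameters}),
\[\min A-\gamma\diam A<\Big(k_1+\frac12-\frac{\gamma\ell}2\Big)d<-d.\]
Thus the $\gamma$-window of $A$ contains $[-d,(k_n-1)d]$.

Apply Lemma \ref{lift} with $V=2\Phi_{2d}-\Phi_d$. We have $\|V\|_1\leq3$, $\hat V(l)=1$ for $|l|\leq d$, and $\hat V(l)=0$ for $|l|\geq2d$. Suppose $1\leq m\leq k_n$ and $|m-k_p|\geq3$ for all $p$. Then the interval $[(m-2)d,(m+2)d]$ lies in the $\gamma$-window of $A$ and contains no element of $A$, so $g_m=0$. On the other hand, the $(\delta/2)$-window of $A_{k_p}$ lies in $[-2d_1,d_1]$, where $\hat V=1$. So for $p\geq2$ the polynomial $g_{k_p}$ is $(\delta/2)$-admissible for $A_{k_p}$, and $\|g_{k_p}\|_1\geq\mu$.

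Lemma \ref{records} now applies with $J=\lfloor\log_8(\gamma n/5)\rfloor\geq1$, and gives
\[3\|F\|_1\geq\|G\|_1\geq\frac{J\mu}{8000}.\]
Since $2+\gamma n\leq8^{J+2}\leq e^{7J}$, we obtain (\ref{gain}).
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{main}]
Decreasing $\delta_i$ weakens the hypothesis, so we may assume $\delta_i=\eta_i\leq1$. For $0<\gamma\leq1$, let $\Lambda(\gamma)$ be the quantity (\ref{Lambda}) with $\eta_0$ replaced by $\gamma$. We prove by induction on $r$ that
\begin{equation}\label{induction}
W_\gamma(A)\geq10^{-6r}\Lambda(\gamma)\qquad(0<\gamma\leq1).
\end{equation}
The case $\gamma=1$ gives the result, as $\sum_{a\in A}u_ae(at)$ is admissible.

For $r=1$, use (\ref{gain}) with $d_1=0$, $d_2=1$, $I=A$ and $A_k=\{0\}$.

Let $r\geq2$, and let $\Lambda'(\cdot)$ be the corresponding function for $(\delta_2,\ldots,\delta_{r-1};n_2,\ldots,n_r)$. Put $\gamma'=\min(1,\gamma n_1)$. We claim that
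\begin{equation}\label{recursion}
\Lambda(\gamma)\leq2\log(2+\gamma n_1)\Lambda'(\delta_1)+\Lambda'(\gamma').
\end{equation}
Take $i_0<\ldots<i_m$ attaining the maximum in $\Lambda(\gamma)$. If $i_1=1$, then $\Lambda(\gamma)\leq\log(2+\gamma n_1)\Lambda'(\delta_1)$. If $i_1>1$, put $N=n_2\cdots n_{i_1}$, and let $R$ be the product of the factors with $j\geq2$. Then
\[\Lambda(\gamma)=R\log(2+\gamma n_1N)\leq R\log(2+\gamma n_1)+R\log(2+\gamma'N).\]
Deleting the index $1$ from the first run shows that $\Lambda'(\beta)\geq R\log(2+\beta N)\geq R/2$ for every $\beta$. This proves (\ref{recursion}).

By concavity, $\log(2+Kx)\leq K\log(2+x)$ for $K\geq1$ and $x\geq0$. So (\ref{recursion}) gives
\[\Lambda(\gamma)\leq4\log(2+\gamma n_1)\Lambda'(\delta_1/2)+3\Lambda'(\gamma'/3).\]
We apply the inductive hypothesis to the blocks $A_k$, and then Proposition \ref{mainProp} with $n=|I|\geq n_1$. The outcome is
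\[10^{-6(r-1)}\Lambda(\gamma)\leq(4/c_0+3)W_\gamma(A)\leq10^6W_\gamma(A),\]
which is (\ref{induction}).
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{main}]
Every integer has a unique expansion $\sum_q\epsilon_qq$, where the \emph{places} $q$ are $1,3,9,\ldots$ and the \emph{digits} $\epsilon_q$ lie in $\{-1,0,1\}$. We define $A$ by rules on the digits.

Let $N_i$ be the power of $3$ in $[3n_i,9n_i)$, and put $Q_r=1$. For $i=r-1,\ldots,0$ in turn, put $L_i=N_{i+1}Q_{i+1}$, and define places $E_i\leq Q_i$ and a rule as follows.
\begin{enumerate}
\item If $i\geq1$ and $\delta_i>1/3$, call $i$ \emph{wide}. Let $E_i=L_i$, and let $Q_i$ be a place exceeding $(2+\delta_i)L_i$. The digits in the places of $[E_i,Q_i)$ must vanish.
\item If $i\geq1$ and $\delta_i\leq1/3$, call $i$ \emph{narrow}. Let $Q_i=L_i$, and let $E_i$ be the least place with $E_i\geq\delta_iQ_i$, so that $E_i\leq Q_i/3$. The digits in the places of $[E_i,Q_i)$ must be neither all $1$ nor all $-1$.
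\item Let $E_0=Q_0=L_0$. The digits in the places $q\geq Q_0$ must vanish.
\end{enumerate}
In each case $E_i\leq\max(1,3\eta_iL_i)$. Let $A$ be the set of integers obeying all the rules. It is finite and contains $0$.

We check that $A$ is strongly $r$-dimensional with the given parameters. For $0\leq i<r$, group the elements of $A$ according to their digits in the places $q\geq Q_i$. Call the set of lower parts $\sum_{q<Q_i}\epsilon_qq$ of one group a block of depth $i$. Thus $A$ is the only block of depth $0$. For $i\geq1$, a block of depth $i$ lies in $[-b_i,b_i]$, where
\[b_i=\frac{L_i-1}2\quad(i\text{ wide}),\qquad b_i=\frac{Q_i-1}2-E_i\quad(i\text{ narrow}).\]
In both cases $(2+\delta_i)b_i<Q_i$.

Next take $a\in A$ and $1\leq i\leq r$. Keep the digits of $a$ in the places $q\geq Q_{i-1}$, choose those in $[Q_i,L_{i-1}/3)$ freely, and set all others to $0$. This produces $N_i/3\geq n_i$ integers, which plainly obey the rules of types (1) and (3). They also obey the rule for each narrow $j$. Indeed, either the digits in $[E_j,Q_j)$ have all been kept, or this range contains one of the places $Q_{i-1}/3$ (if $j<i$) and $Q_j/3$ (if $j\geq i$), where the digit is now $0$.

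Hence every block of depth $r-1$ has at least $n_r$ elements. For $i<r$, every block of depth $i-1$ is a union of at least $n_i$ blocks of depth $i$, translated by distinct multiples of $Q_i$. This is the required structure, with $d_1=b_i$ and $d_2=Q_i$ at the $i$th level.

To estimate the norm, write the indicator of each narrow rule as $1$ minus the indicators of its two forbidden patterns, and expand. This expresses $1_A$ as a signed sum of at most $3^{r-1}$ indicators of non-empty sets $X$, each obtained by prescribing some digits and leaving the rest free. Fix such an $X$. Let $i_1<\ldots<i_{m-1}$ list the wide indices together with the narrow indices at which a forbidden pattern was selected, and put $i_0=0$ and $i_m=r$. The prescribed places are those in $[Q_0,\infty)$ and in the ranges $[E_{i_j},Q_{i_j})$ for $1\leq j<m$. Hence the free places in $[Q_{i_j},Q_{i_{j-1}})$ form a single, possibly empty, range $[Q_{i_j},M_jQ_{i_j})$, where $M_j$ is a power of $3$ with
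\[M_j\leq\max(1,E_{i_{j-1}}/Q_{i_j})\leq Q_{i_{j-1}}/Q_{i_j}.\]
It follows that $|F_X(t)|=\prod_{j=1}^m|D_{M_j}(Q_{i_j}t)|$. Applying Lemma \ref{dirichlet} for $j=m,\ldots,1$ in turn gives
\[\|F_X\|_1\leq\prod_{j=1}^m(3+\log M_j).\]

All indices strictly between $i_{j-1}$ and $i_j$ are narrow, so $L_{i_{j-1}}/Q_{i_j}=N_{i_{j-1}+1}\cdots N_{i_j}$. Put $y_j=2+\eta_{i_{j-1}}n_{i_{j-1}+1}\cdots n_{i_j}$. Then $M_j\leq27^{i_j-i_{j-1}}y_j$, and therefore
\[3+\log M_j\leq11^{i_j-i_{j-1}}\log y_j.\]
Thus $\|F_X\|_1\leq11^r\Lambda$, and summing over $X$ gives $\|F_A\|_1\leq33^r\Lambda$.
\end{proof}

\section{Freiman models in $\ZZ^r$}

The proof of Theorem \ref{freiman} combines two known devices. One is the classical kernel built from a set and its sumset \cite[Section 2.6]{Rudin}, used with slowly growing iterated sumsets as in \cite{Alsalem2}. We twist this kernel by the isomorphism. The other is the bound for dissociated subsets of a set of small norm, due to Zygmund and Pichorides \cite{Pichorides} and rediscovered by Bedert \cite{Bedert}.

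\begin{proof}[Proof of Theorem \ref{freiman}]
Let $\phi:A\to B$ be the isomorphism, and let $j\leq k$ attain the minimum $\rho$. For $0\leq i\leq k$, the formula $\phi_i(a_1+\cdots+a_i)=\phi(a_1)+\cdots+\phi(a_i)$ defines a bijection from $iA$ to $iB$. For $\theta\in\TT^r$ put
\[U_i(t,\theta)=\sum_{x\in iA}e(xt+\phi_i(x)\cdot\theta),\qquad K_\theta(t)=\frac{U_j(t,\theta)\overline{U_{j-1}(t,\theta)}}{|(j-1)A|}.\]
By Cauchy--Schwarz and Parseval, $\|K_\theta\|_1\leq\rho^{1/2}$. If $a\in A$ and $y\in(j-1)A$, then $y+a\in jA$ and $\phi_j(y+a)-\phi_{j-1}(y)=\phi(a)$. So $\hat{K_\theta}(a)=e(\phi(a)\cdot\theta)$ for $a\in A$, and consequently
\[U_1(\cdot,\theta)=K_\theta*F_A,\qquad F_A=K_{-\theta}*U_1(\cdot,\theta).\]
Taking norms and integrating over $\theta$, we see that $\|F_A\|_1$ is within a factor $\rho^{1/2}$ of the norm of $U_1$ in $L^1(\TT^{1+r})$. Exchanging the roles of $A$ and $B$ shows the same for $\|F_B\|_1$. This proves the first assertion.

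For the second, put $M=\|F_A\|_1\geq1$. Let $D$ be a maximal dissociated subset of $A$, that is, a maximal subset whose subset sums are distinct. Every element of $A$ is a combination of elements of $D$ with coefficients in $\{-1,0,1\}$, so
\[\rho^k\leq|kA|\leq(2k+1)^{|D|}.\]
Rudin's inequality (see \cite[Chapter 4]{TV}) states that $\|F_D\|_p\leq C_1\sqrt{p|D|}$ for $p\geq2$, with $C_1$ absolute. Take $p=2+\log|A|$, with conjugate exponent $p'$. Then $\|F_A\|_{p'}\leq|A|^{1/p}M^{1/p'}\leq3M$, and H\"older's inequality gives
\[|D|=\int_0^1F_A\overline{F_D}\,dt\leq3C_1M\sqrt{p|D|}.\]
Theorem \ref{MPS} shows that $p=O(M)$. Hence $|D|=O(M^3)$, and $\log\rho\leq CM^3(\log k)/k$ follows.

Finally, take $c=((\log2)/C)^{1/3}$. If $M<c(k/\log k)^{1/3}$, then $\rho\leq2$, and so $M\geq\frac12\|F_B\|_1$. The last assertion now follows from (\ref{lattice}).
\end{proof}

\begin{thebibliography}{99}

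\bibitem{Alsalem1} A. E. Alsalem, \emph{A proof of the inverse and strong Littlewood conjectures}, arXiv:2612.03970.

\bibitem{Alsalem2} A. E. Alsalem, \emph{The strong Littlewood conjecture for every $N$ and a simpler inverse theorem}, arXiv:2612.39753.

\bibitem{Bedert} B. Bedert, \emph{Large sum-free subsets of sets of integers via $L^1$-estimates for trigonometric series}, arXiv:2502.08624.

\bibitem{BG} T. F. Bloom and B. Green, \emph{Remarks on the inverse Littlewood conjecture}, Q. J. Math. 77 (2026), 541--552.

\bibitem{BM} A. Burgin and J. Mao, \emph{Remarks on the geometry of sets in $\ZZ^d$ with small Fourier $L^1$ norm}, arXiv:2609.26619.

\bibitem{Hanson} B. Hanson, \emph{Littlewood's problem for sets with multidimensional structure}, arXiv:2003.01561.

\bibitem{JS} P. Jaming and C. Saba, \emph{From Ingham to Nazarov's inequality: a survey on some trigonometric inequalities}, arXiv:2311.17714.

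\bibitem{Konyagin} S. V. Konyagin, \emph{On the Littlewood problem}, Izv. Akad. Nauk SSSR Ser. Mat. 45 (1981), 243--265.

\bibitem{KS} S. V. Konyagin and I. D. Shkredov, \emph{On Wiener norm of subsets of $\ZZ_p$ of medium size}, arXiv:1403.8129.

\bibitem{MPS} O. C. McGehee, L. Pigno and B. Smith, \emph{Hardy's inequality and the $L^1$ norm of exponential sums}, Ann. of Math. 113 (1981), 613--618.

\bibitem{Petridis} G. Petridis, \emph{The $L^1$-norm of exponential sums in $\ZZ^d$}, arXiv:1110.2014.

\bibitem{Pichorides} S. K. Pichorides, \emph{On the $L^1$ norm of exponential sums}, Ann. Inst. Fourier 30 (1980), no. 2, 79--89.

\bibitem{Rudin} W. Rudin, \emph{Fourier analysis on groups}, Interscience, 1962.

\bibitem{TV} T. Tao and V. Vu, \emph{Additive combinatorics}, Cambridge University Press, 2006.

\end{thebibliography}

\end{document}
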